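\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opS}{\mathsf{S}}
\newcommand{\opT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}

\title{Harmonic Bergman projectors on homogeneous trees:\\
a proof by symmetry and geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Mari, Monti and Vallarino proved that the harmonic Bergman projector of a
homogeneous tree with an exponentially decreasing radial measure is bounded on
$L^p$ for $1<p<\infty$, is unbounded on $L^1$, and is of weak type $(1,1)$.
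We give a short, self-contained proof of this theorem, including the sharp
parameter ranges for projectors taken with respect to a second measure and for
Toeplitz-type operators. The reproducing kernel is estimated by a symmetry
argument, without being computed. The strong and the weak type bounds then
follow by summing series with geometric decay.
\end{abstract}

\section*{Introduction}

This note concerns the projectors onto the harmonic Bergman spaces of a
$q$-homogeneous tree, spaces which go back to Cohen, Colonna, Picardello and
Singman~\cite{CCPS}. For $\alpha>1$, let $\mu_\alpha$ be the measure with
density $q^{-\alpha|x|}$, and let $P_\alpha$ be the orthogonal projector of
$L^2(\mu_\alpha)$ onto its harmonic functions. The main result of De Mari,
Monti and Vallarino~\cite{DMV} says that, for $1\le p<\infty$,
\[
P_\beta\text{ is bounded on }L^p(\mu_\alpha)
\quad\Longleftrightarrow\quad p(\beta-1)>\alpha-1,
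\]
and that $P_\alpha$ is of weak type $(1,1)$ with respect to $\mu_\alpha$.
These statements mirror classical theorems on the disk~\cite{DHZZ,FR,Zhu}. Our
purpose is to prove them, and the more general results of~\cite{DMV} on
Toeplitz-type operators, by a simpler argument.

\medskip

The proof in~\cite{DMV} constructs an orthonormal basis of the Bergman space
and derives a recursion, and then a closed formula, for the reproducing kernel
$K_\alpha$. The $L^p$ bounds come from integral estimates for the kernel and
Schur's test. The weak type bound comes from H\"ormander's condition and
Calder\'on--Zygmund theory in the Gromov metric. Related projectors are studied
in~\cite{DMR,OS}, and radial trees of unbounded degree in~\cite{CDMRV}, where
an orthonormal basis is combined with sparse domination and a nondoubling
Calder\'on--Zygmund theory.

The closest work, and the simplest approach known to us, is that of Conde
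Alonso, Monti and Rizzo~\cite{CMR}. From an orthogonal expansion of the kernel
they obtain a size estimate, which on a homogeneous tree takes the form
$|K_\alpha(z,x)|\lesssim q^{\alpha|z\wedge x|}$. The projector is thus
dominated by a sum of averages over sectors, to which they apply their theory
of almost sparse operators. We take from~\cite{CMR} the idea that the size of
the kernel suffices even for the weak type bound; for holomorphic projectors
this kind of domination appears in~\cite{APR,PR}. The methods
of~\cite{CDMRV,CMR} also cover general weights and nonhomogeneous trees, which
we do not consider.

We simplify both halves of this scheme. First, the size estimate needs no
basis and no expansion. By symmetry, $K_\alpha(z,\cdot)$ is radial on every
sector that does not contain $z$. Harmonicity then allows us to move $z$ and
$x$ next to their confluent $z\wedge x$, where the estimate is just the
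Cauchy--Schwarz inequality. Second, no theory of singular or sparse operators
is needed. Pushing a set $j$ generations away from the origin multiplies its
measure by at most $2q^{-(\alpha-1)j}$, and this decay is fast enough to sum
over $j$ in $L^p$ and in weak $L^1$ alike. In particular, we use neither
Schur's test, nor interpolation, nor a decomposition of the function. The only
outside facts we need are the Riesz representation theorem, Minkowski's
inequality, and H\"older's inequality with its converse.

Section~\ref{sec:spaces} fixes the notation and proves a mean value formula.
Section~\ref{sec:kernel} contains the upper bound for the kernel and an
identity that supplies the lower bounds. The $L^p$ results are
Theorems~\ref{thm:toeplitz} and~\ref{thm:proj} in Section~\ref{sec:Lp}, and
the weak type bound is Theorem~\ref{thm:weak} in Section~\ref{sec:weak}. In
the numbering of the arXiv version of~\cite{DMV}, they correspond to
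Theorems~14--15, Theorem~17 and Corollary~32. The closed formula for the
kernel is never used, but we recover it in Remark~\ref{rem:formula}.

We write $A\lesssim B$, or $B\gtrsim A$, if $A\le CB$ with $C$ depending only
on $q$ and the exponents involved. The indicator of a set $E$ is $\one_E$, and
$p'$ is the exponent conjugate to $p$.

\section{Harmonic Bergman spaces}\label{sec:spaces}

\subsection{Preliminaries on the tree and its measures}

Let $X$ be a tree in which every vertex has $q+1$ neighbors, $q\ge2$. Fix an
origin $o$. We denote by $[o,x]$ the path from $o$ to $x$, by $|x|$ its length,
and by $\pi(x)$ the \emph{predecessor} of $x\ne o$ on this path. Distinct
vertices with the same predecessor are \emph{siblings}; every vertex other than
$o$ has a sibling. The \emph{confluent} $z\wedge x$ is the last common vertex
of $[o,z]$ and $[o,x]$. The \emph{sector} of $v$ and its \emph{layers} are
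\[
T_v=\{x\in X: v\in[o,x]\},\qquad
s_k(v)=\{x\in T_v:|x|=|v|+k\},\quad k\ge0.
\]
For fixed $k$ the sets $s_k(v)$, $v\in X$, are pairwise disjoint. We have
$\#s_k(v)=q^k$ if $v\ne o$, and $q^k\le\#s_k(o)\le2q^k$. In particular,
$\sum_xq^{-t|x|}$ is finite exactly when $t>1$.

A \emph{reference measure} is a finite measure $\sigma(x)=\sigma_{|x|}$ on $X$,
where $(\sigma_n)$ is positive and nonincreasing. The main example is
$\mu_\alpha(x)=q^{-\alpha|x|}$, $\alpha>1$. With $B_\alpha=\mu_\alpha(X)$, the
above cardinalities give
\begin{equation}\label{eq:measure}
\mu_\alpha(s_k(v))\le2q^{-(\alpha-1)k}\mu_\alpha(v),\qquad
\mu_\alpha(T_v)\le B_\alpha\,\mu_\alpha(v).
\end{equation}

\subsection{Harmonic functions}

A function $h\colon X\to\C$ is \emph{harmonic at} $x$ if $h(x)$ is the mean of
$h$ over the neighbors of $x$, and \emph{harmonic} if this holds at every
vertex. The harmonic functions in $L^p(\sigma)$ form the \emph{Bergman space}
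$\cA^p(\sigma)$. It is closed, since convergence in norm implies pointwise
convergence. For $\sigma=\mu_\alpha$ we write $L^p_\alpha$ and $\cA^p_\alpha$.
Put
\[
r_k=1+q^{-1}+\dots+q^{-k}\in[1,2),\qquad k\ge0.
\]
The following formula is known (see~\cite[Lemma~4.1]{CCPS}
and~\cite[Proposition~2]{DMV}). We include its proof.

\begin{lem}\label{lem:mean}
Let $h$ be harmonic and $k\ge0$. If $y\ne o$, the mean of $h$ on $s_k(y)$ is
\[
r_k\,h(y)-(r_k-1)\,h(\pi(y)).
\]
The mean of $h$ on $s_k(o)$ is $h(o)$.
\end{lem}

\begin{proof}
Let $m_k$ be the mean on $s_k(y)$, and let $m_{-1}=h(\pi(y))$. Averaging the
definition of harmonicity over $s_k(y)$ gives $(q+1)m_k=m_{k-1}+qm_{k+1}$, that
is, $m_{k+1}-m_k=q^{-1}(m_k-m_{k-1})$. Hence $m_k-m_{-1}=r_k(m_0-m_{-1})$,
which is the first claim. The second follows by averaging the first over
$y\in s_1(o)$.
\end{proof}

\section{The reproducing kernel}\label{sec:kernel}

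Let $\sigma$ be a reference measure; norms and scalar products in this section
are those of $L^2(\sigma)$. Since $|h(z)|\le\sigma(z)^{-1/2}\|h\|$, there is a
unique $K_z\in\cA^2(\sigma)$ such that $h(z)=\langle h,K_z\rangle$ for all
$h\in\cA^2(\sigma)$, and $\|K_z\|\le\sigma(z)^{-1/2}$. By uniqueness $K_z$ is
real. Thus the kernel $K(z,x)=K_z(x)=\langle K_z,K_x\rangle$ is symmetric, and
\begin{equation}\label{eq:CS}
|K(z,x)|\le\sigma(z)^{-1/2}\sigma(x)^{-1/2}.
\end{equation}
Lemma~\ref{lem:mean} gives $\langle h,\one_X\rangle=\sigma(X)h(o)$ for
$h\in\cA^2(\sigma)$, so that
\begin{equation}\label{eq:origin}
K(o,x)=K(x,o)=1/\sigma(X),\qquad x\in X.
\end{equation}

The key observation is that the symmetries of the tree improve~\eqref{eq:CS}.

\begin{prop}\label{prop:upper}
For all $z,x\in X$ we have $|K(z,x)|\le9/\sigma_{|z\wedge x|+1}$.
\end{prop}

\begin{proof}
Let $w=z\wedge x$. If $x\ne w$, let $y\in s_1(w)$ be such that $x\in T_y$.
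Neither $z$ nor $o$ lies in $T_y$. If $\tau$ is an automorphism of $X$ that
fixes every vertex outside $T_y$, then $h\mapsto h\circ\tau$ is unitary on
$\cA^2(\sigma)$ and preserves the value at $z$. Hence $K_z\circ\tau=K_z$, by
uniqueness. These automorphisms act transitively on each layer of $T_y$, so
$K_z$ is constant on each layer, and Lemma~\ref{lem:mean} yields
\[
|K(z,x)|\le2|K(z,y)|+|K(z,w)|.
\]
So, whether or not $x=w$, there is a vertex $x'$ with $|x'|\le|w|+1$,
$z\wedge x'=w$ and $|K(z,x)|\le3|K(z,x')|$. The same argument in the first
variable gives $z'$ with $|z'|\le|w|+1$ and $|K(z,x')|\le3|K(z',x')|$. Finally,
$|K(z',x')|\le1/\sigma_{|w|+1}$ by~\eqref{eq:CS}.
\end{proof}

This is the only estimate on $K$ that the boundedness proofs require. For
sharpness we test the reproducing property on the simplest of the harmonic
functions used in~\cite{DMV}. For $y\ne o$, let $\varphi_y$ be equal to $r_k$
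on $s_k(y)$, $k\ge0$, and to zero outside $T_y$.

\begin{prop}\label{prop:siblings}
If $y$ and $y'$ are siblings, then
\[
K(z,y)-K(z,y')=\frac{\varphi_y(z)-\varphi_{y'}(z)}{\|\varphi_y\|^2},
\qquad z\in X.
\]
\end{prop}

\begin{proof}
With $r_{-1}=0$ we have $(q+1)r_k=r_{k-1}+qr_{k+1}$ for $k\ge0$, so $\varphi_y$
and $\varphi_{y'}$ are harmonic except at $\pi(y)$. Their difference is
harmonic there too, because its values at $y$ and $y'$ cancel. It is bounded,
hence in $\cA^2(\sigma)$. By Lemma~\ref{lem:mean}, the means of $K_z$ on
$s_k(y)$ and on $s_k(y')$ differ by $r_k(K_z(y)-K_z(y'))$. Therefore
\[
\varphi_y(z)-\varphi_{y'}(z)=\langle\varphi_y-\varphi_{y'},K_z\rangle
=\bigl(K_z(y)-K_z(y')\bigr)\sum_{k\ge0}r_k^2\,q^k\sigma_{|y|+k},
\]
and the last sum is $\|\varphi_y\|^2$.
\end{proof}

\begin{rem}\label{rem:formula}
Although we shall not need it, the closed formula of~\cite[Theorem~11]{DMV}
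follows quickly. Write $[o,z]=(z_0,\dots,z_n)$. For $1\le i\le n$, let $\psi_i$
be $\varphi_{z_i}$ minus the mean of the functions $\varphi_y$,
$y\in s_1(z_{i-1})$. Fix $x$, and put $d_0=0$ and $d_i=K_x(z_i)-K_x(z_{i-1})$.
By Lemma~\ref{lem:mean}, the mean of $K_x$ on $s_1(z_{i-1})$ is
$K_x(z_{i-1})+q^{-1}d_{i-1}$. Averaging Proposition~\ref{prop:siblings}, with
$y=z_i$, over $y'\in s_1(z_{i-1})$ (the case $y'=y$ being trivial) thus gives
$d_i-q^{-1}d_{i-1}=\psi_i(x)/\|\varphi_{z_i}\|^2$. Multiply by $r_{n-i}$ and
sum over $i$. The left-hand sides add up to $d_1+\dots+d_n$, so
\[
K(z,x)=\frac1{\sigma(X)}
+\sum_{i=1}^n\frac{r_{n-i}\,\psi_i(x)}{\|\varphi_{z_i}\|^2}.
\]
\end{rem}

From now on we consider only the measures $\mu_\alpha$, and we write $K_\alpha$
for the kernel of $\cA^2_\alpha$. Here
$\|\varphi_y\|^2\le4B_\alpha q^{-\alpha|y|}$ by~\eqref{eq:measure}, so the two
propositions give
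\begin{align}
|K_\alpha(z,x)|&\lesssim q^{\alpha|z\wedge x|},
&&z,x\in X,\label{eq:upper}\\
|K_\alpha(y,x)|+|K_\alpha(y',x)|&\gtrsim q^{\alpha|y|},
&&x\in T_y,\quad y'\text{ a sibling of }y.\label{eq:lower}
\end{align}

\section{Boundedness of the projectors on $L^p_\alpha$}\label{sec:Lp}

For $a,b\in\R$ and $c>1$, the Toeplitz-type operators of~\cite{DMV}, modelled
on those of~\cite[Section~3.4]{Zhu}, are
\begin{align*}
\opS_{a,b,c}f(z)&=q^{-a|z|}\sum_{x\in X}|K_c(z,x)|\,f(x)\,q^{-b|x|},\\
\opT_{a,b,c}f(z)&=q^{-a|z|}\sum_{x\in X}K_c(z,x)\,f(x)\,q^{-b|x|}.
\end{align*}

\begin{thm}\label{thm:toeplitz}
Let $\alpha,c>1$, $a,b\in\R$ and $1\le p<\infty$, and put
$\theta=(\alpha-1)/p$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\opS_{a,b,c}$ is bounded on $L^p_\alpha$;
\item $\opT_{a,b,c}$ is bounded on $L^p_\alpha$;
\item either $c\le a+b$ and $-a<\theta<b-1$, or else $p=1$, $c<a+b$ and
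$-a<\theta=b-1$.
\end{enumerate}
\end{thm}

The proof is given in Subsection~\ref{sub:proof}. It uses (ii) only on
finitely supported functions, and it shows that under (iii) both series
converge absolutely for all $f\in L^p_\alpha$ and $z\in X$.

For $\beta>1$, the orthogonal projector $P_\beta\colon L^2_\beta\to\cA^2_\beta$
satisfies
\begin{equation}\label{eq:proj}
P_\beta f(z)=\langle P_\beta f,K_\beta(z,\cdot)\rangle_{L^2_\beta}
=\langle f,K_\beta(z,\cdot)\rangle_{L^2_\beta}=\opT_{0,\beta,\beta}f(z).
\end{equation}

\begin{thm}\label{thm:proj}
Let $\alpha,\beta>1$ and $1\le p<\infty$. The restriction of $P_\beta$ to
$L^2_\beta\cap L^p_\alpha$ has a bounded extension
$L^p_\alpha\to\cA^p_\alpha$ if and only if $p(\beta-1)>\alpha-1$. For
$\beta=\alpha$ this condition reads $p>1$.
\end{thm}

\begin{proof}
For $(a,b,c)=(0,\beta,\beta)$, condition (iii) reduces to $\theta<\beta-1$.
When it holds, $\opT_{0,\beta,\beta}f$ is harmonic for every $f\in L^p_\alpha$,
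being a pointwise convergent series of harmonic functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:toeplitz}}\label{sub:proof}

We drop the indices from $\opS$ and $\opT$, and $\|\cdot\|$ now denotes the
norm of $L^p_\alpha$ or the corresponding operator norm. Since
$|\opT f|\le\opS|f|$, (i) implies (ii).

\subsubsection{Necessity: (ii) implies (iii)}

We first test at the origin. By~\eqref{eq:origin},
\[
\opT\one_{\{o\}}(z)=B_c^{-1}q^{-a|z|},\qquad
\opT f(o)=B_c^{-1}\sum_{x\in X}f(x)\,q^{(\alpha-b)|x|}\mu_\alpha(x).
\]
The function on the left must lie in $L^p_\alpha$, which means $-a<\theta$.
The functional on the right must be bounded, so
$q^{(\alpha-b)|\cdot|}\in L^{p'}_\alpha$. This means $\theta<b-1$ if $p>1$, and
$\theta\le b-1$ if $p=1$.

Next let $y,y'$ be siblings and $f=\one_{\{y\}}$. Since
$\mu_\alpha(y)=\mu_\alpha(y')$, estimate~\eqref{eq:lower} gives
\[
2\|\opT\|\ge|\opT f(y)|+|\opT f(y')|\gtrsim q^{(c-a-b)|y|}.
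\]
Letting $|y|\to\infty$, we obtain $c\le a+b$.

It remains to exclude the case $p=1$, $b=\alpha$, $c=a+b$. As in~\cite{DMV},
take $f=q^{\alpha|x|}\one_{\{x\}}$, which has norm one. Choose a sibling $y'$
of each $y\in[o,x]\setminus\{o\}$. The $|x|$ pairs $\{y,y'\}$ are disjoint, so
by~\eqref{eq:lower}
\[
\|\opT f\|=\sum_{z\in X}|K_c(z,x)|\,q^{-c|z|}\gtrsim|x|.
\]
As $x$ is arbitrary, this contradicts (ii).\qed

\subsubsection{Sufficiency: (iii) implies (i)}

To go from $z$ to $x$ one takes some steps towards the origin and then some
steps away from it. Accordingly, for $j,k\ge0$ we define
\[
U_jf=\sum_{v\in X}f(v)\one_{s_j(v)},\qquad V_kf(v)=\sum_{x\in s_k(v)}f(x).
\]
(The sums $\sum_jU_j$ and $\sum_kV_k$ are the Hardy operator of the tree and
its adjoint; see~\cite{ARS}.) Let $f\ge0$ and $c\le a+b$. Given $z$ and $x$,
put $w=z\wedge x$, $j=|z|-|w|$ and $k=|x|-|w|$. Then $f(x)$ is one of the terms
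of $U_jV_kf(z)=V_kf(w)$, and by~\eqref{eq:upper}
\[
q^{-a|z|}\,|K_c(z,x)|\,q^{-b|x|}\lesssim q^{(c-a-b)|w|}q^{-aj-bk}\le q^{-aj-bk}.
\]
Summing over $x$, we obtain the pointwise bound
\begin{equation}\label{eq:series}
\opS f\lesssim\sum_{j,k\ge0}q^{-aj-bk}\,U_jV_kf.
\end{equation}
By~\eqref{eq:measure} and by H\"older's inequality, respectively,
\begin{align*}
\|U_jf\|^p&=\sum_{v\in X}f(v)^p\mu_\alpha(s_j(v))
\le2q^{-(\alpha-1)j}\|f\|^p,\\
\|V_kf\|^p&\le(2q^k)^{p-1}\sum_{v\in X}\sum_{x\in s_k(v)}f(x)^p\mu_\alpha(v)
\le(2q^k)^{p-1}q^{\alpha k}\|f\|^p.
\end{align*}
Thus $\|U_j\|\le2q^{-\theta j}$ and $\|V_k\|\le2q^{(1+\theta)k}$, and
\[
\|\opS f\|\lesssim\|f\|\sum_{j\ge0}q^{-(a+\theta)j}\sum_{k\ge0}q^{-(b-1-\theta)k}.
\]
Both series converge when $-a<\theta<b-1$.

In the remaining case $p=1$, $b=\alpha$ and $a+b>c>1$. Grouping the vertices
$z$ according to $w=z\wedge x$, and using~\eqref{eq:upper}
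and~\eqref{eq:measure}, we get
\[
\sum_{z\in X}|K_c(z,x)|\,q^{-(a+b)|z|}
\lesssim\sum_{w\in[o,x]}q^{c|w|}\mu_{a+b}(T_w)
\lesssim\sum_{n\ge0}q^{(c-a-b)n}<\infty.
\]
Multiplying by $f(x)\mu_\alpha(x)$ and summing over $x$ gives
$\|\opS f\|\lesssim\|f\|$.\qed

\section{The weak type $(1,1)$ estimate}\label{sec:weak}

Each $K_\alpha(z,\cdot)$ is bounded by~\eqref{eq:upper}, so the series
in~\eqref{eq:proj} defines $P_\alpha f$ for every $f\in L^1_\alpha$. We use the
bound~\eqref{eq:series} once more, now summing in $k$ first. The sum in $j$ is
handled by splitting the level, a standard way of adding weak type estimates
(see~\cite{SW} for a finer version).

\begin{thm}\label{thm:weak}
Let $\alpha>1$. For all $f\in L^1_\alpha$ and $\lambda>0$,
\[
\mu_\alpha\{|P_\alpha f|>\lambda\}\lesssim\lambda^{-1}\|f\|_{L^1_\alpha}.
\]
The same holds with $\opS_{0,\alpha,\alpha}$ in place of $P_\alpha$.
\end{thm}

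\begin{proof}
By~\eqref{eq:series},
$|P_\alpha f|\le\opS_{0,\alpha,\alpha}|f|\lesssim\sum_{j\ge0}U_jF$, where
\[
F(v)=\sum_{k\ge0}q^{-\alpha k}V_k|f|(v)
=\frac1{\mu_\alpha(v)}\sum_{x\in T_v}|f(x)|\,\mu_\alpha(x).
\]
Let $t>0$. Among the sectors $T_v$ with $F(v)>t$, the maximal ones are pairwise
disjoint and cover $\{F>t\}$. Each satisfies
$\mu_\alpha(T_v)\le B_\alpha\mu_\alpha(v)
\le B_\alpha t^{-1}\|f\one_{T_v}\|_{L^1_\alpha}$. Hence
$\mu_\alpha\{F>t\}\le B_\alpha t^{-1}\|f\|_{L^1_\alpha}$. The set $\{U_jF>t\}$
is the union of the layers $s_j(v)$ with $F(v)>t$, so~\eqref{eq:measure} gives
\[
\mu_\alpha\{U_jF>t\}\le2B_\alpha\,q^{-(\alpha-1)j}\,t^{-1}\|f\|_{L^1_\alpha}.
\]
The numbers $t_j=\lambda/((j+1)(j+2))$, $j\ge0$, add up to $\lambda$. Therefore
\[
\mu_\alpha\Bigl\{\sum_{j\ge0}U_jF>\lambda\Bigr\}
\le\sum_{j\ge0}\mu_\alpha\{U_jF>t_j\}
\le\frac{2B_\alpha\|f\|_{L^1_\alpha}}{\lambda}
\sum_{j\ge0}(j+1)(j+2)\,q^{-(\alpha-1)j},
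\]
and the last series converges because $\alpha>1$.
\end{proof}

\end{document}
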